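# Averting collapse of two-dimensional Bose–Einstein condensates with any number of atoms by a weak temporal modulation of the scattering length

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the radially symmetric 2D Gross–Pitaevskii (GP) equation without a trap, in which an attractive scattering length may vary in time within an arbitrarily narrow window. No variational or averaging approximation is made. We prove that, for every initial state and any number of atoms, some modulation within this window prevents collapse for all times and eventually disperses the condensate. The modulation may be taken as a dc part plus finitely many harmonics. Alternatively, it may consist of switchings between two values, whose number is bounded in terms of the number of atoms and the window. We also prove that a generic weak drive with any prescribed frequency and dc part prevents collapse for a dense $G_\delta$ set of initial states. The proof shows that a minimal state on which every modulation fails would have to acquire an exactly parabolic density profile, which has infinite kinetic energy.

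## 1 Introduction

An attractive 2D condensate can collapse once its number of atoms $N$ reaches the Townes value $N_c$ [1]. Since the scattering length can be tuned through a Feshbach resonance, it is natural to ask how far a spatially uniform, time-dependent tuning can suppress the collapse.

Abdullaev, Caputo, Kraenkel and Malomed [2] considered the nonlinear coefficient $\lambda_0+\lambda_1\sin\omega t$. By a variational approximation, averaging and simulations, they found that a fast drive can arrest 2D collapse and produce a self-confined state. Their variational criterion reads $|\lambda_1|>\sqrt6\,\lambda_0(1-N_c/N)$, so a weak drive is predicted to work only just above $N_c$. Stabilization was found independently in [3] and studied further in [4]. Longer simulations revealed a slow decay of the stabilized states [5].

Most rigorous results concern either an averaged model or the occurrence of collapse. Global existence for the averaged equation of strong management [6] was studied in [7], where the question for the full equation was left open. For fast oscillations of fixed amplitude, the full equation inherits global existence from the equation with the mean coefficient, when the solution of the latter has finite space-time norms [8]. This gives no global conclusion when that solution collapses. Collapsing solutions of modulated equations were obtained in [9, 10]. In control theory, several space-dependent potentials of unrestricted size can steer a one-dimensional equation away from blow-up [11].

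Here we show that, in the radial 2D model of [2], the arrest of collapse needs neither closeness to $N_c$ nor a minimum ac amplitude, provided that the waveform may be chosen. The interaction stays attractive throughout, and $N$ may exceed the Townes value for every coupling in the window by any factor. The results hold for the exact equation and for all times. They concern the prevention of collapse; we do not claim permanent self-confinement.

We use the minimal-counterexample method of Kenig and Merle [12], in its mass-critical form [13, 14], and two regularity theorems of Killip, Tao and Visan [15]. In those works the minimal solution is excluded by assuming $N<N_c$ or a repulsive interaction. Two new steps replace that assumption: the simultaneous control of all concentration scales by one function of time, and the pumping of a virial invariant by switching the coupling.

Section 2 states the model, the results and the tools. Section 3 treats a given initial state, and section 4 a drive of prescribed frequency. Section 5 discusses the limitations. Two technical arguments are placed in the appendices.

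## 2 The model and main results

### 2.1 The model

The normalized GP equation is

$$
i\psi_t+\Delta\psi+\lambda(t)|\psi|^2\psi=0,\qquad x\in\mathbb R^2,\qquad \psi(0)=f. \tag{1}
$$

States depend only on $r=|x|$ unless stated otherwise. Fix $0<\epsilon<\lambda_0$ and put $\lambda_\pm=\lambda_0\pm\epsilon$. A modulation is *admissible* if it is measurable and $\lambda_-\le\lambda(t)\le\lambda_+$.

We recall the Cauchy theory [16], whose proofs use only the bound $|\lambda|\le\lambda_+$. Every $f\in L^2$ generates a unique maximal solution, continuous in $L^2$ and locally in time in $L^4_{t,x}$. It conserves $N=\int|\psi|^2$. Membership in $H^1$, or in $\Sigma=\{f\in H^1: xf\in L^2\}$, persists throughout the lifespan. *Collapse* means that the forward lifespan is finite, in which case the $L^4_{t,x}$ norm diverges.

There is also a small-data constant $\delta_0>0$. If the free evolution has $L^4_{t,x}$ norm at most $\delta_0$ on a time interval, the solution starting from either end exists there, with at most twice that norm.

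We say that $\lambda$ *disperses* $f$ if the $L^4_{t,x}$ norm over the forward lifespan is finite. The solution is then global and approaches a free wave in $L^2$. If $f\in H^1$, its kinetic energy stays bounded.

Equation (1) is covariant under the scaling $f\mapsto h^{-1}f(x/h)$ and under the lens transformation

$$
\psi(t,x)=\frac{e^{ibr^2/(1+4bt)}}{1+4bt}\,v\!\left(s,\frac{x}{1+4bt}\right),\qquad s=\frac{t}{1+4bt}. \tag{2}
$$

Here $v$ solves (1) with the coefficient $\mu(s)=\lambda(t)$. Both transformations preserve $N$, the $L^4_{t,x}$ norm and admissibility.

### 2.2 Results

**Theorem 1.** *For any $0<\epsilon<\lambda_0$, every radial $f\in L^2(\mathbb R^2)$ is dispersed by an admissible modulation. It can be chosen in either of the following forms:*

*(a) a step function with values $\lambda_\pm$, whose number of jumps is bounded in terms of $\lambda_0$, $\epsilon$ and an upper bound for $N(f)$;*

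*(b) a finite sum $\lambda_0+\sum_{k=1}^{q}a_k\sin(k\omega t+\theta_k)$.*

*The same modulation disperses every state, radial or not, in an $L^2$ neighborhood of $f$.*

In the second result one drive serves many states at once. Fix $\omega>0$. Let $\mathcal A_\omega$ be the set of admissible $2\pi/\omega$-periodic modulations with mean $\lambda_0$. It is a complete metric space under the $L^1$ distance over a period.

**Theorem 2.** *Let $X$ be the radial subspace of $L^2$ or of $H^1$. For all $\lambda$ in a dense $G_\delta$ subset of $\mathcal A_\omega$, and every $T>0$, the states whose solutions exist on $[0,T]$ form an open dense subset of $X$. In particular, a dense $G_\delta$ set of states in $X$ never collapses.*

### 2.3 Tools

Let $\|\cdot\|$ denote the norm of $L^4(\mathbb R\times\mathbb R^2)$, and put

$$
F(v)=|v|^2v,\qquad \mathcal Ig(t)=i\int_{-\infty}^te^{i(t-s)\Delta}g(s)\,ds .
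$$

For $\phi\in L^2$ and a real function $\mu$ on $\mathbb R$ with $|\mu|\le\lambda_+$, call the pair $(\phi,\mu)$ *regular* if

$$
v=e^{it\Delta}\phi+\mathcal I[\mu F(v)] \tag{3}
$$

has a solution with $\|v\|<\infty$. Thus $\lambda$ disperses $f$ exactly when $(f,\lambda\mathbf 1_{t>0})$ is regular. Existence on a finite interval is covered by setting $\mu=0$ outside it. The next lemma, which needs no symmetry, is a version of the averaging principle of [8].

**Lemma 1.** *Let $(\phi,\mu)$ be regular. If $\phi_n\to\phi$ in $L^2$ and $\mu_n\to\mu$ weakly-\* in $L^\infty$, then $(\phi_n,\mu_n)$ is regular for large $n$, and $\|v_n-v\|\to0$. If also $\mu_n\to\mu$ in measure on bounded intervals and $\phi_n\to\phi$ in $H^k$, where $k=0$ or $1$, then $v_n\to v$ in $L^\infty_tH^k$.*

In particular, for some $A$, a regular pair stays regular under every change of $\mu$ outside $[-A,A]$ that respects $|\mu|\le\lambda_+$.

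We use two published results.

**Profile decomposition** ([17]; radial form in [14, Theorem 7.3]). Let $f_n$ be radial and bounded in $L^2$. Along a subsequence there are radial $\phi^j$, scales $h_n^j>0$ and times $t_n^j$ such that, for each $m$,

$$
e^{it\Delta}f_n=\sum_{j\le m}\Gamma_n^j\big(e^{it\Delta}\phi^j\big)+r_n^m,\qquad
\Gamma_n^jv=\frac1{h_n^j}\,v\!\left(\frac{t-t_n^j}{(h_n^j)^2},\frac{x}{h_n^j}\right). \tag{4}
$$

Moreover, $\lim_m\limsup_n\|r_n^m\|=0$, and

$$
N(f_n)=\sum_{j\le m}N(\phi^j)+N(r_n^m(0))+o(1),\qquad
\frac{h_n^j}{h_n^k}+\frac{h_n^k}{h_n^j}+\frac{|t_n^j-t_n^k|}{h_n^jh_n^k}\to\infty\quad(j\ne k). \tag{5}
$$

Each $e^{it\Delta}\phi^j$ is the weak limit of $(\Gamma_n^j)^{-1}e^{it\Delta}f_n$.

**Regularity of compact solutions** ([15, Theorems 7.1 and 5.1]). Let $\psi$ be a radial maximal solution with constant $\lambda$, for which $\{h(t)\psi(t,h(t)x)\}$ is precompact in $L^2$.

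- (R1) If the lifespan is $\mathbb R$ and $\inf h>0$, then $\psi\in L^\infty_tH^s$ for all $s\ge0$.
- (R2) If the lifespan is $(0,\infty)$ and $h(t)\asymp t^{1/2}$, then $\psi(t)\in H^s$ for all $t>0$ and $s\ge0$.

Neither statement restricts $N$. The condition $N<N_c$ enters [15] afterwards, when these solutions are excluded.

Finally, in (4) we may assume that $-t_n^j/(h_n^j)^2\to s^j\in[-\infty,\infty]$. This is the initial time as seen by profile $j$. Call the profile *curable* if $(\phi^j,\mu^j)$ is regular for some $\mu^j$ that vanishes for $s<s^j$ and is admissible for $s>s^j$.

**Lemma 2.** *If all profiles are curable, then, along a subsequence, $f_n$ is dispersed by an admissible $\lambda_n$. Either of the following can also be arranged.*

*(a) The $\lambda_n$ take the values $\lambda_\pm$ and have a bounded number of jumps.*

*(b) If $h_n^1=1$ and $t_n^1=0$, then $\lambda_n$ converges in $L^1(0,T)$ to any given curing modulation $\mu^1$, for any given $T$.*

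Lemmas 1 and 2 are proved in Appendix 1.

## 3 The case of a given initial state

### 3.1 The critical number of atoms

Call a radial state *incurable* if no admissible modulation disperses it. The set of such states is closed in $L^2$, by Lemma 1, and is invariant under scaling. Any state reached from an incurable one by an admissible modulation is again incurable.

A profile that is not curable yields an incurable state with the same $N$. Indeed, $s^j=+\infty$ is impossible, since then $\mu^j=0$ cures it. For finite $s^j$, take $e^{is^j\Delta}\phi^j$. For $s^j=-\infty$, Lemma 1 shows that $(\phi^j,\lambda_0\mathbf 1_{s<s_1})$ is regular when $s_1$ is sufficiently negative. The value of its solution at $s_1$ is then incurable.

Suppose, until the end of section 3.4, that incurable states exist. Let $N_*$ be the infimum of $N$ over them; it is positive by the small-data theory. Let $\mathcal C$ be the set of incurable states with $N=N_*$, which we call *critical*.

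Take incurable states $f_n$ with $N(f_n)\to N_*$. By Lemma 2, some profile is not curable, so it carries at least $N_*$ atoms. By (5), it is the only nonzero profile, and

$$
e^{it\Delta}f_n=\Gamma_n^1\big(e^{it\Delta}\phi^1\big)+o(1)\ \text{ in }L^\infty_tL^2,\qquad N(\phi^1)=N_*,\qquad s^1<+\infty . \tag{6}
$$

In particular, $\mathcal C$ is not empty.

For a state with $N=N_*$, define its width $h$ by $\int e^{-r^2/h^2}|f|^2=N_*/2$, and its normalized form by $\tilde f(x)=hf(hx)$. Both depend continuously on $f$.

**Lemma 3.** *Let $f\in\mathcal C$, and let $\lambda$ be an admissible constant. Then the normalized forward orbit $\{\tilde\psi(t):0\le t<T\}$, where $T$ is the lifespan, is precompact in $L^2$.*

*Proof.* It suffices to consider $t_n\to T$ and apply (6) to $f_n=\psi(t_n)$. If $s^1=-\infty$, the backward free evolution of $f_n$ has vanishing $L^4_{t,x}$ norm. The small-data theory then bounds the norm of $\psi$ on $[0,t_n]$ uniformly, although $f$ is not dispersed. Hence $s^1$ is finite, and (6) gives convergence of the normalized states. ∎

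Apply the local theory to the compact closure of this orbit, and rescale. We obtain $c>0$ such that

$$
|t'-t|\le c\,h(t)^2\quad\Longrightarrow\quad t'\text{ is in the lifespan and }\ \tfrac12\le h(t')/h(t)\le2 . \tag{7}
$$

It follows that

$$
h(t)^2\le (T-t)/c\ \ \text{ if }T<\infty,\qquad h(t)^2\le C(1+t)\ \ \text{ if }T=\infty . \tag{8}
$$

For $T<\infty$, the collapse is therefore *total*: $\int_{r>R}|\psi(t)|^2\to0$ as $t\to T$, for every $R>0$.

### 3.2 Virial estimates

We use the quantities

$$
K=\int|\nabla f|^2,\quad P=\frac12\int|f|^4,\quad V=\int r^2|f|^2,\quad D=\operatorname{Im}\int\bar f\,x\cdot\nabla f,\quad E_\lambda=K-\lambda P .
$$

For constant $\lambda$ and $f\in\Sigma$, the energy $E_\lambda$ is conserved, and the virial law [18] gives

$$
V(t)=V(0)+4D(0)\,t+4E_\lambda t^2,\qquad \dot V=4D . \tag{9}
$$

Consequently the well-known combination

$$
J_\lambda=E_\lambda V-D^2=KV-D^2-\lambda PV \tag{10}
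$$

is conserved as well. It is unchanged by scaling and by multiplication by $e^{ibr^2}$.

For states that are only in $H^1$, we use the localization of Ogawa and Tsutsumi [19]. Choose a smooth nondecreasing $w(r)$, equal to $r^2$ for $r\le1$ and constant for $r\ge3$. We require that $\chi=2-w''$ be nonnegative, nondecreasing on $[1,2]$, and at least $1$ for $r\ge2$. Then

$$
\eta=4-\Delta w=\chi+r^{-1}\!\int_0^r\chi
$$

satisfies $0\le\eta\le C\chi$. Put $w_R=R^2w(r/R)$, $\chi_R=\chi(r/R)$, $\eta_R=\eta(r/R)$ and $V_R=\int w_R|\psi|^2$. The local virial identity is

$$
\ddot V_R=8E_\lambda-4\int\chi_R|\psi_r|^2+\lambda\int\eta_R|\psi|^4-\int\Delta^2w_R\,|\psi|^2 .
$$

Integrating $\partial_r(\eta_R|\psi|^2)$ from $r$ to infinity gives

$$
\sup\eta_R|\psi|^2\le CR^{-2}N+CR^{-1}N^{1/2}\Big(\int\chi_R|\psi_r|^2\Big)^{1/2}.
$$

Since $\int\eta_R|\psi|^4\le N\sup\eta_R|\psi|^2$, Young's inequality yields

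$$
-C\int_{r>R}|\psi_r|^2-\frac C{R^2}\ \le\ \ddot V_R-8E_\lambda\ \le\ -2\int_{r>2R}|\psi_r|^2+\frac C{R^2}, \tag{11}
$$

where $C$ depends only on $N$ and $\lambda_+$. In particular, negative energy forces collapse when $\lambda$ is constant.

**Lemma 4.** *Let $\lambda$ be an admissible constant, and let a nonzero radial $f\in H^1$ undergo total collapse at a time $T<\infty$. Then $f\in\Sigma$ and $J_\lambda(f)\le0$.*

*Proof.* Put $I(R)=\int_0^T(T-t)\int_{r>R}|\psi_r|^2\,dx\,dt$. Integrate the upper bound in (11) twice, with $R=1/2$, and use $V_R\ge0$. This gives $I(1)<\infty$, and hence $I(R)\to0$ as $R\to\infty$.

Total collapse implies $V_R(t)\to0$ as $t\to T$. Both bounds in (11) now give

$$
\big|V_R(0)+T\dot V_R(0)+4E_\lambda T^2\big|\le CI(R)+CT^2R^{-2}.
$$

Because $|w'|^2\le Cw$, we have $|\dot V_R(0)|\le C\,[V_R(0)K(f)]^{1/2}$. Thus $V_R(0)$ is bounded as $R\to\infty$, and $f\in\Sigma$. In the limit, $V+4DT+4E_\lambda T^2=0$. Multiplication by $V$ gives $(V+2DT)^2+4J_\lambda T^2=0$. ∎

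**Lemma 5.** *Every $f\in\mathcal C\cap\Sigma$ satisfies $J_{\lambda_-}(f)\le0$.*

*Proof.* Evolve $f$ with the constant $\lambda_-$. If the lifespan is finite, apply Lemma 4. Otherwise, use (2) with $b=1/4$. By (8) and Lemma 3, the transformed solution undergoes total collapse at $s=1$. Lemma 4 applies to its initial state $e^{-ir^2/4}f$, which has the same value of $J_{\lambda_-}$. ∎

### 3.3 A critical state of finite energy and variance

We next show that $\mathcal C\cap\Sigma$ is not empty. The selection argument is a simplified form of that in [15, section 4].

Evolve a critical state with the constant $\lambda_0$. Let $Z\subset\mathcal C$ be the compact closure of its normalized forward orbit. Introduce

$$
d\sigma=dt/h(t)^2,\qquad \ell(\sigma)=\ln h .
$$

By (7), $\sigma$ runs to $+\infty$, and $|\ell(\sigma)-\ell(\sigma')|\le C(1+|\sigma-\sigma'|)$.

Take $\sigma_n\to\infty$, move these instants to time zero, and rescale to unit width. By compactness and continuous dependence, a subsequence converges to a maximal solution whose normalized states lie in $Z$ at all times, past and future. Let $\mathcal S$ be the class of solutions with this property. They obey (7), so their variable $\sigma$ runs over all of $\mathbb R$. The same limiting operation, along any sequence $\sigma_n$, maps $\mathcal S$ into itself. It replaces $\ell(\sigma)$ by $\lim[\ell(\sigma_n+\sigma)-\ell(\sigma_n)]$.

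Fix a member of $\mathcal S$. There are two cases.

**Case A.** For every $L$ there is $\sigma_L$ such that $\ell(\sigma)\ge\ell(\sigma_L)-1$ whenever $|\sigma-\sigma_L|\le L$.

The limit $L\to\infty$ gives $\psi\in\mathcal S$ with $h\ge e^{-1}$. It is global by (7), and bounded in $H^2$ by (R1). We claim that $E_{\lambda_0}\le0$.

If $h$ is unbounded, the Fourier transform of $\psi$ concentrates at the origin along a sequence of times. The $H^2$ bound then gives $K\to0$ along that sequence, proving the claim. If $h$ is bounded, the orbit is precompact in $L^2$, and hence in $H^1$. Were $E_{\lambda_0}$ positive, (11) would give $\ddot V_R\ge4E_{\lambda_0}$ for a large fixed $R$. This is impossible, because $V_R$ is bounded.

Hence $E_{\lambda_+}(\psi(0))<0$. Under the constant $\lambda_+$, the critical state $\psi(0)$ collapses, and by (8) the collapse is total. Lemma 4 shows that $\psi(0)\in\Sigma$.

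**Case B.** For some $L$, every $\sigma$ lies within distance $L$ of a point where $\ell$ is smaller by more than $1$.

We obtain a chain with $|\sigma_{k+1}-\sigma_k|\le L$ and $\ell(\sigma_{k+1})<\ell(\sigma_k)-1$. Since $\ell$ is continuous, the chain tends to $+\infty$ or to $-\infty$. Suppose that it tends to $+\infty$; the other case is its time reversal.

Given $\sigma_0\le\sigma\le\sigma'$, compare the first points of the chain that reach $\sigma$ and $\sigma'$. They are at least $(\sigma'-\sigma-L)/L$ steps apart, so

$$
\ell(\sigma')-\ell(\sigma)\le C-(\sigma'-\sigma)/L .
$$

A limit along $\sigma_n\to+\infty$ gives $\psi\in\mathcal S$ for which this holds for all $\sigma\le\sigma'$. Since $dt=e^{2\ell}d\sigma$, its lifespan is a half-line with a finite end $T$, and $h(t)^2\asymp|T-t|$.

By (R2), after a translation and if necessary a reversal of time, $\psi(t)\in H^1$. The collapse at $T$ is total. Lemma 4, applied in the direction of $T$, gives $\psi(t)\in\Sigma$.

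In both cases we have found an element of $\mathcal C\cap\Sigma$.

### 3.4 Pumping of the virial invariant

By (10),

$$
J_{\lambda_0}=J_{\lambda_\pm}\pm\epsilon PV . \tag{12}
$$

Thus $J_{\lambda_0}$ grows if we use $\lambda_+$ while $PV$ increases, or $\lambda_-$ while it decreases. On the other hand, Lemma 5 gives

$$
J_{\lambda_0}\le-\epsilon PV\qquad\text{on }\mathcal C\cap\Sigma . \tag{13}
$$

We show that these two facts are incompatible.

Let $J^*$ be the supremum of $J_{\lambda_0}$ over $\mathcal C\cap\Sigma$. Take a maximizing sequence $f_n$, scaled so that $V(f_n)=1$. Remove the chirp by setting

$$
g_n=e^{-ib_nr^2}f_n,\qquad b_n=D(f_n)/2 .
$$

Then $D(g_n)=0$, $V(g_n)=1$ and $E_{\lambda_0}(g_n)=J_{\lambda_0}(f_n)\to J^*$. By (13), $P(g_n)$ is bounded, and therefore so is $K(g_n)$. Along a subsequence, $g_n\to g$ weakly in $\Sigma$ and strongly in $L^2$. In particular, $N(g)=N_*>0$.

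By the $H^1$ local theory, there is $s_0>0$ such that the solutions starting from $g_n$ and $g$ exist on $[0,s_0]$, for every admissible modulation. They are uniformly bounded in $L^\infty_sH^1\cap L^4_sW^{1,4}$.

We have $4b_ns_0<1$. Otherwise (2) would map a part of $[0,s_0]$ onto the whole half-line $t\ge0$, and $f_n$ would be dispersed. Consequently, every state reached from $g_n$ by time $s_0$ is, up to scaling and a chirp, a state reached from $f_n$. For all these states,

$$
J_{\lambda_0}\le J^* . \tag{14}
$$

Let $v_n$ and $v$ be the solutions starting from $g_n$ and $g$ with the constant $\lambda_0$. Fix $s_1\in(0,s_0)$. Let $v_n^\pm$ and $v^\pm$ be obtained by switching to $\lambda_\pm$ at $s_1$. Since $J_{\lambda_\pm}$ is conserved after the switch, (12) and (14) give

$$
\pm\big[(PV)(v_n^\pm(s_1+\tau))-(PV)(v_n(s_1))\big]\le o(1),\qquad 0<\tau\le s_0-s_1 .
$$

Adding the two inequalities, we find

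$$
(PV)(v_n^+(s_1+\tau))-(PV)(v_n^-(s_1+\tau))\le o(1). \tag{15}
$$

The variances are known exactly from (9):

$$
V(v_n(s))\to W(s):=1+4J^*s^2,\qquad
V(v_n^\pm(s_1+\tau))=V(v_n(s_1+\tau))\mp4\epsilon P(v_n(s_1))\,\tau^2 .
$$

The values of $P$ converge, by Lemma 1 and the $H^1$ bound. Put $u=v(s_1)$ and $P^\pm=P(v^\pm(s_1+\tau))$. The limit of (15) is

$$
W(s_1+\tau)\,(P^+-P^-)\le4\epsilon\tau^2P(u)\,(P^++P^-). \tag{16}
$$

In Appendix 2 we prove that, for almost every $s_1$,

$$
P^+-P^-=2\epsilon G\tau^2+o(\tau^2),\qquad G=\int\rho|\nabla\rho|^2<\infty,\qquad \rho=|u|^2 . \tag{17}
$$

The functional $G$ is the one that appears in the averaged Hamiltonian of [6]. Here it arises as the exact response to a single switch.

Choose such an $s_1$, divide (16) by $2\epsilon\tau^2$, and let $\tau\to0$. Since $V(u)\le W(s_1)$ by Fatou's lemma, we obtain

$$
V(u)\,G\le4P(u)^2 . \tag{18}
$$

However, integration by parts and the Cauchy–Schwarz inequality give

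$$
2P(u)=\int\rho^2=-\int\rho\,x\cdot\nabla\rho\le\big[V(u)\,G\big]^{1/2}.
$$

Equality must therefore hold. Hence $\nabla\rho=-\kappa x$ wherever $\rho>0$, for some $\kappa>0$.

The radial function $\rho$ is continuous for $r>0$ and is not identically zero. Following it outwards from a point where it is positive, we find $\rho=\kappa(r_1^2-r^2)/2$ on an interval ending at some $r_1>0$. This is the Thomas–Fermi parabola, and it gives

$$
K(u)\ge\int_{\rho>0}\frac{|\nabla\rho|^2}{4\rho}=\infty,
$$

because the integral diverges logarithmically at $r_1$. This contradicts $u\in H^1$. **Hence no incurable state exists.**

### 3.5 The form of the modulation

By the observation in section 3.1, every profile is now curable. If part (a) of Theorem 1 failed, there would be states $f_n$ with bounded $N$ that no two-valued modulation with at most $n$ jumps disperses. This contradicts Lemma 2(a).

For part (b), let $\lambda$ disperse $f$. By Lemma 1, it may be changed freely after some time $A$. Set it equal to $2\lambda_0-\lambda(t-A)$ on $[A,2A]$, and extend it with period $2A$. The result has mean $\lambda_0$ and still disperses $f$. Its Fejér means are admissible trigonometric polynomials with mean $\lambda_0$, and they converge to it weakly-\*. By Lemma 1, they disperse $f$ from some order on.

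The statement about neighboring states also follows from Lemma 1. Theorem 1 is proved.

## 4 The case of a prescribed frequency

We first show that, on a finite interval, an arbitrarily small correction of any given modulation suffices.

**Lemma 6.** *Let $f\in L^2$ be radial, let $\lambda^*$ be admissible, and let $T,\delta>0$. Then $f$ is dispersed by an admissible $\lambda$ with $\int_0^T|\lambda-\lambda^*|\,dt<\delta$.*

*Proof.* If the solution driven by $\lambda^*$ exists on $[0,T]$, use $\lambda^*$ until $T$ and Theorem 1 afterwards. This always applies for small $N$.

Otherwise the solution collapses at some $T_c\le T$. Take $t_n\uparrow T_c$ such that $f_n=\psi(t_n)$ converges weakly to some $f^*$. There is $\delta_1>0$, depending only on $\lambda_+$, with $\|f_n-f^*\|_2\ge\delta_1$ for large $n$. Indeed, if this failed, the free evolution of $f_n$ would have norm below $\delta_0$ on an interval of fixed length, along a subsequence. The solution would then continue past $T_c$. Hence

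$$
N(f^*)\le N(f)-\delta_1^2 .
$$

By induction on $N$, in steps of $\delta_1^2$, we may assume the lemma for $f^*$. So $f^*$ is dispersed by some $\mu^1$ within $\delta/2$ of $\lambda^*(T_c+\cdot)$ in $L^1(0,T)$.

Decompose $f_n-f^*$ as in (4). Since this sequence is weakly null, the parameters $(\ln h_n^j,t_n^j)$ of each nonzero profile tend to infinity. We may therefore add $f^*$ as a first profile, with scale $1$ and time $0$, and obtain a decomposition of $f_n$. All its profiles are curable.

Lemma 2(b) gives modulations $\lambda_n$ that disperse $f_n$ and converge to $\mu^1$ in $L^1(0,T)$. Use $\lambda^*$ until $t_n$, and $\lambda_n(t-t_n)$ afterwards. Since translations are continuous in $L^1$, this has the required property for large $n$. ∎

For a periodic drive, a correction made in one period also affects all earlier periods. We compensate for this by holding a later state fixed and adjusting the initial one.

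Let $p=\pi/\omega$ be the half-period. Let $\mathcal O_k\subset X\times\mathcal A_\omega$ be the set of pairs $(f,\lambda)$ whose solutions exist on $[0,kp]$. It is open by Lemma 1. We prove by induction that it is dense, the case $k=0$ being trivial.

Take $(f,\lambda)\in\mathcal O_k$. By openness, we may assume that $\sup|\lambda-\lambda_0|<\epsilon$. Put $g=\psi(kp)$. Lemma 6 provides $\lambda'$ on $[kp,(k+1)p]$, within $\delta$ of $\lambda$ in $L^1$, under which $g$ survives this half-period.

On the next half-period, set $\lambda'=\lambda+\mathrm{const}$, choosing the constant to restore the mean $\lambda_0$. Its magnitude is at most $\delta/p$. For small $\delta$, the periodic extension of $\lambda'$ thus belongs to $\mathcal A_\omega$ and lies within $2\delta$ of $\lambda$.

Now solve backwards from $g$, with the coefficient $\lambda'$, from time $kp$ to $0$. Apply Lemma 1 to the time-reversed equation. For small $\delta$ this solution exists, and its initial value $f'$ tends to $f$ in $X$ as $\delta\to0$. Since $(f',\lambda')\in\mathcal O_{k+1}$, the induction is complete.

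For each $k$, and each ball $B$ of a countable base of $X$, consider the modulations $\lambda$ such that $(f,\lambda)\in\mathcal O_k$ for some $f\in B$. They form an open dense subset of $\mathcal A_\omega$. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$. For $\lambda$ in this intersection, every section $\{f:(f,\lambda)\in\mathcal O_k\}$ is open and dense in $X$. A second application of Baire's theorem, in $X$, completes the proof of Theorem 2.

The freedom to choose the waveform is essential here. For $\lambda_0+\lambda_1\sin\omega t$ with $0\le\lambda_1\le\epsilon$, the energy obeys $\dot E=-\dot\lambda P\le0$ during the first quarter-period. Estimate (11) also holds for time-dependent $\lambda$. It shows that an $H^1$-open set of narrow states with negative energy collapses within that time, in agreement with [9].

## 5 Conclusion

In the radial 2D GP equation, no initial state is bound to collapse once the scattering length can be varied, however slightly. This extends the arrest of collapse predicted in [2] from weak driving near the Townes threshold to any number of atoms. It also replaces the approximate treatment by a proof for all times. Finitely many harmonics suffice for a given state, and a generic drive of prescribed frequency works for generic states.

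Several limitations should be kept in mind. The argument is by contradiction, so it gives neither the switching times nor an explicit bound on their number. In Theorem 1 the condensate finally disperses, and the persistence of self-confined states is a separate question. Genericity in Theorem 2 is in the sense of Baire category and is not a statement about probability.

Radial symmetry is used in the profile decomposition, in (R1), (R2) and (11), and in the final step of section 3.4. Apart from the neighborhoods in Theorem 1, nonradial states are not covered. The 3D case is also left open, since there $N$ is not scale invariant and (10) is not conserved.

## Appendix 1: stability and simultaneous control of the profiles

We use the Strichartz estimates

$$
\|e^{it\Delta}\phi\|\le C\|\phi\|_2,\qquad \|\mathcal Ig\|+\|\mathcal Ig\|_{L^\infty_tL^2}\le C\|g\|_{L^{4/3}_{t,x}} .
$$

They imply the following standard stability property, uniformly in $|\mu|\le\lambda_+$.

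**(S)** *Suppose that $\|\tilde v\|\le B$ and that $e=\tilde v-e^{it\Delta}\phi-\mathcal I[\mu F(\tilde v)]$ satisfies $\|e\|\le\delta(B)$. Then $(\phi,\mu)$ is regular and $\|v-\tilde v\|\le C(B)\|e\|$.*

Indeed, $z=v-\tilde v$ must solve $z=-e+\mathcal I[\mu(F(\tilde v+z)-F(\tilde v))]$. Divide $\mathbb R$ into a number of intervals depending only on $B$, on each of which $\tilde v$ has small norm. The equation is solved by contraction on these intervals in succession. At each step, the earlier intervals contribute at most a constant times the norm of $z$ on them.

We also need the following fact:

$$
\mu_n\to\mu\ \text{weakly-*},\quad H\in L^{4/3}_{t,x}\quad\Longrightarrow\quad\|\mathcal I[(\mu_n-\mu)H]\|\to0 . \tag{19}
$$

By density, we may take $H$ smooth and compactly supported, with time support in $[-a,a]$. The functions

$$
k_n(t)=\int_{-\infty}^t(\mu_n-\mu)e^{-is\Delta}H(s)\,ds
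$$

are uniformly bounded in $H^1$ and tend to zero in $H^1$ for each $t$. They vanish for $t<-a$ and are constant for $t>a$. Sobolev embedding and dominated convergence prove (19) on $[-a,a]$. The Strichartz estimate proves it on $[a,\infty)$.

**Proof of Lemma 1.** Apply (S) to $(\phi_n,\mu_n)$ with $\tilde v=v$. The error tends to zero by (19). Under convergence in measure, dominated convergence gives $\mu_nF(v_n)\to\mu F(v)$ in $L^{4/3}_{t,x}$, which proves the case $k=0$.

For $k=1$, the function $\nabla(v_n-v)$ solves a linear equation with coefficient $\mu_nF'(v_n)$, bounded in $L^2_{t,x}$. Its source $[\mu_nF'(v_n)-\mu F'(v)]\nabla v$ tends to zero in $L^{4/3}_{t,x}$. The same subdivision of time proves convergence in $L^\infty_tL^2$. ∎

**Proof of Lemma 2.** By (5), there is $m_0\ge1$ such that the profiles with $j>m_0$ are small. They are regular for every coefficient, with solutions of norm at most $C\|\phi^j\|_2$. For $j\le m_0$, choose curing modulations $\mu^j$. Choose $A$ so large that their values outside $[-A,A]$ do not affect regularity.

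Give each profile $j\le m_0$ the time window

$$
I_n^j=t_n^j+(h_n^j)^2[-A,A].
$$

Let $\bar\mu^j$ equal $\mu^j$ for $s>s^j$, and $\lambda_+$ otherwise. If $t\ge0$ lies in some window, select the one with the smallest scale $h_n^j$, breaking ties by the index, and set

$$
\lambda_n(t)=\bar\mu^j\big((t-t_n^j)/(h_n^j)^2\big).
$$

Set $\lambda_n=\lambda_+$ at all other positive times, and $\lambda_n=0$ for $t<0$.

Profile $k$ sees the coefficient $\mu_n^k(s)=\lambda_n(t_n^k+(h_n^k)^2s)$. Let $k\le m_0$. By (5), any window that takes priority over $I_n^k$ occupies a vanishing fraction of it: either its relative length tends to zero, or the two windows become disjoint. Therefore

$$
\mu_n^k\to\mu^k\quad\text{in measure on }[-A,A]. \tag{20}
$$

Pass to a diagonal subsequence along which $\mu_n^k\to\nu^k$ weakly-\* for every $k$. All pairs $(\phi^k,\nu^k)$ are regular, by (20) for $k\le m_0$ and by smallness otherwise. Their solutions $v^k$ satisfy $\sum_k\|v^k\|^4<\infty$.

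Put $\tilde v_n=\sum_{j\le m}\Gamma_n^jv^j$. For $j\ne k$, (5) implies $\|\Gamma_n^jv^j\,\Gamma_n^kv^k\|_{L^2_{t,x}}\to0$, as is seen by approximation with compactly supported functions. Hence $\limsup_n\|\tilde v_n\|$ has a bound independent of $m$.

The error of $\tilde v_n$ in (3), for the pair $(f_n,\lambda_n)$, is

$$
e=-r_n^m+\sum_{j\le m}\Gamma_n^j\,\mathcal I\big[(\nu^j-\mu_n^j)F(v^j)\big]
+\mathcal I\Big[\lambda_n\Big(\sum_{j\le m}F(\Gamma_n^jv^j)-F(\tilde v_n)\Big)\Big].
$$

For fixed $m$, the second term tends to zero by (19), and the third by the orthogonality just noted. The first is as small as desired when $m$ is large. By (S), $\lambda_n$ disperses $f_n$ for large $n$.

Step functions with values $\lambda_\pm$ are weakly-\* dense among admissible functions. By Lemma 1, each $\mu^j$ may therefore be chosen of this form on $(s^j,\infty)$, with finitely many jumps. The number of jumps of $\lambda_n$ is then bounded, which proves (a). Part (b) follows from (20) on taking $A\ge T$. ∎

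## Appendix 2: response of the interaction energy to a switch

We prove (17) using only the available regularity. Let $Y=H^1\cap W^{1,4}$. Since $v\in L^4_sY$, almost every $s_1$ is a Lebesgue point of $v$ as a $Y$-valued function. Move such a point to zero. Then $u=v(0)\in Y\subset L^\infty$, so $G<\infty$. The function

$$
d(s)=\|v-u\|_Y+(\|v\|_Y+\|u\|_Y)\,\|v-u\|_{H^1}
$$

satisfies $\int_0^\tau d(s)\,ds=o(\tau)$. Below, constants may depend on the uniform bounds of the solutions.

Let $z=v^\pm-v$, and let $\|z\|_S$ be its norm in $L^\infty_sH^1\cap L^4_sY$ on $[0,\tau]$. We have

$$
z(\tau)=\pm i\epsilon\int_0^\tau e^{i(\tau-s)\Delta}F(v)\,ds+i\lambda_\pm\int_0^\tau e^{i(\tau-s)\Delta}\big[F(v+z)-F(v)\big]ds .
$$

Estimate each differentiated factor in $L^4$, and the other two in $L^8$, using $H^1\subset L^8$. This gives

$$
\|F(v)-F(u)\|_{H^1}\le Cd(s),\qquad \int_0^\tau\|F(v+z)-F(v)\|_{H^1}ds\le C\tau^{3/4}\|z\|_S .
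$$

The Strichartz estimates now yield

$$
\|z\|_S=O(\tau),\qquad z(\tau)=\pm i\epsilon\tau\rho u+o(\tau)\quad\text{in }H^1 . \tag{21}
$$

For any constant coupling, the continuity equation gives $\dot P=\Pi(v)$, where

$$
\Pi(v)=2\int\nabla|v|^2\cdot\operatorname{Im}(\bar v\nabla v)=2\operatorname{Im}\int\bar v^{\,2}\,\nabla v\cdot\nabla v .
$$

The integrated identity extends from smooth solutions to $C_sH^1\cap L^4_sY$ by approximation. In $\Pi$, either gradient can be placed in $L^4$, the other in $L^2$, and the remaining factors in $L^8$. Thus $\Pi'(u)$ is bounded on $H^1$, and

$$
|\Pi'(v)z-\Pi'(u)z|\le Cd(s)\|z\|_{H^1},
$$

$$
|\Pi(v+z)-\Pi(v)-\Pi'(v)z|\le C\big(\|v\|_Y\|z\|_{H^1}+\|z\|_Y\big)\|z\|_{H^1}.
$$

By (21), both right-hand sides have integral $o(\tau^2)$ over $[0,\tau]$. Consequently,

$$
P(v^\pm(\tau))-P(v(\tau))=\pm\tfrac12\epsilon\tau^2\,\Pi'(u)[i\rho u]+o(\tau^2).
$$

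The substitution $u\mapsto e^{i\gamma\rho}u$ preserves $\rho$ and adds $\gamma\rho\nabla\rho$ to $\operatorname{Im}(\bar u\nabla u)$. Hence $\Pi'(u)[i\rho u]=2G$. Subtracting the formulas for the two signs proves (17).
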